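\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{question}{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dgh}{d_{\mathrm{GH}}}
\newcommand{\dha}{d_{\mathrm{H}}}
\DeclareMathOperator{\dis}{dis}

\begin{document}

\title{Hausdorff vs Gromov--Hausdorff distances via Borsuk--Ulam}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Adams, Frick, Majhi, and McBride proved that $\dgh(X,M)\ge\frac12\dha(X,M)$ for every
sufficiently dense subset $X$ of a connected, closed Riemannian manifold $M$, and they gave a
version for two subsets. We prove both statements by a short argument whose only topological
input is the Borsuk--Ulam theorem. We make a function of small distortion continuous by sliding
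its values along geodesics. If the resulting map missed a point, then turning a ball around that
point inside out would give a map to Euclidean space that contradicts a classical lemma of Hopf.
The argument also weakens the density hypothesis and applies to complete manifolds.
\end{abstract}

\maketitle

\section{Introduction}

A subset $X$ of a metric space $M$ can be compared with $M$ in two ways. The Hausdorff distance
$\dha(X,M)$ is the radius of the largest hole that $X$ leaves in $M$, while the Gromov--Hausdorff
distance $\dgh(X,M)$ depends only on the two metrics. The second never exceeds the first, and in
general it can be much smaller.

The main theorem of Adams, Frick, Majhi, and McBride~\cite[Theorem~1]{AFMM} is a reverse
inequality. If $M$ is a connected, closed Riemannian manifold with convexity radius $\rho(M)$, and
$X,Y\subseteq M$, then
\begin{align}
\dgh(X,M)&\ge\min\left\{\tfrac12\dha(X,M),\ \tfrac16\rho(M)\right\},\label{eq:old-a}\\
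\dgh(X,Y)&\ge\min\left\{\tfrac12\dha(X,M)-\dha(Y,M),\
\tfrac16\rho(M)-\tfrac23\dha(Y,M)\right\}.\label{eq:old-b}
\end{align}
Their proof of~\eqref{eq:old-a} interleaves \v{C}ech complexes and then uses a functorial nerve
lemma and the fundamental class of $M$. For~\eqref{eq:old-b} they also interleave Vietoris--Rips
complexes and use a functorial form of Hausmann's theorem~\cite{Hausmann,Virk}. We prove the
following stronger statement without simplicial complexes or homology.

\begin{theorem}\label{thm:main}
For all nonempty subsets $X$ and $Y$ of a connected, closed Riemannian manifold $M$,
\begin{enumerate}[\rm(a)]
\item $\dgh(X,M)\ge\min\left\{\tfrac12\dha(X,M),\ \tfrac14\rho(M)\right\}$, and
\item $\dgh(X,Y)\ge\min\left\{\tfrac12\dha(X,M),\ \tfrac14\rho(M)\right\}-\dha(Y,M)$.
\end{enumerate}
In particular, \eqref{eq:old-a} and~\eqref{eq:old-b} hold.
\end{theorem}

The change from $\frac16$ to $\frac14$ is itself a simplification. Part~(b) follows from~(a) by the
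triangle inequality, and $\frac14$ is large enough for the result to contain~\eqref{eq:old-b}. So the
case of two subsets needs no argument of its own.

For part~(a), we start from a function $h\colon M\to X$ of distortion less than $r$, and we move its
values by less than $r$ to obtain a continuous map $F\colon M\to M$. Such a map cannot identify two
points at distance $3r$, and it suffices to show that it is onto. If $F$ misses a point $p$, we
compose it with an inversion centered at $p$, which takes values in the vector space $T_pM$. Now
values can be subtracted, and the Borsuk--Ulam theorem produces two points at distance $3r$ with
the same image.

The plan of making $h$ continuous and then proving surjectivity has been carried out for the circle
and for metric graphs by Adams, Majhi, Manin, Virk, and Zava~\cite{AMMVZ}, who use one-dimensional
Borsuk--Ulam theorems and also pass to two subsets by the triangle inequality. It appears for normed
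spaces in~\cite[Section~3]{ABF}. For Euclidean submanifolds other than the circle, Brahme and
Ott~\cite{BO} follow the method of~\cite{AFMM}. The way in which we apply the Borsuk--Ulam theorem
is due to Hopf~\cite{Hopf}. Akopyan, Karasev, and Volovikov~\cite{AKV} extended Hopf's coincidence
theorem to maps into open manifolds by contracting cycles modulo~$2$, and their theorem would also
show that $F$ is onto. We do not use it. Our contribution is the inversion, which reduces this step
to Hopf's original few lines, together with a construction of $F$ that supplies the one estimate the
inversion needs.

Compactness plays only a small role, and we obtain an answer to~\cite[Question~6]{AFMM} as far as
their main theorem is concerned.

\begin{theorem}\label{thm:complete}
Let $M$ be a connected, complete Riemannian manifold without boundary. Then
Theorem~\ref{thm:main}(a) holds for $M$, and so does Theorem~\ref{thm:main}(b) whenever
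$\dha(Y,M)<\infty$.
\end{theorem}

For example, hyperbolic space has $\rho(M)=\infty$, so all of its nonempty subsets satisfy
$\dgh(X,M)\ge\frac12\dha(X,M)$. For $\R^n$ a better constant is known~\cite{ABF}.

Section~\ref{sec:background} fixes notation and proves Hopf's lemma. We prove
Theorem~\ref{thm:main}(a) in Section~\ref{sec:one}, the rest of Theorem~\ref{thm:main} in
Section~\ref{sec:two}, and Theorem~\ref{thm:complete} in Section~\ref{sec:complete}.
Section~\ref{sec:conclusion} lists two questions.

\section{Background and notation}\label{sec:background}

\subsection*{Distances and distortion}
We write $B(x;r)$ for the open ball of radius $r$ about $x$. For a nonempty subset $X$ of a metric
space $M$, we have $\dha(X,M)=\sup_{p\in M}d(p,X)$. The \emph{distortion} of a function $h$ between
metric spaces, which need not be continuous, is
\[
\dis(h)=\sup_{a,b}\,\bigl|d(h(a),h(b))-d(a,b)\bigr|.
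\]
We use three standard facts~\cite[Section~7.3]{BBI}. The distance $\dgh$ satisfies the triangle
inequality; $\dgh(X,M)\le\dha(X,M)$; and if $2\dgh(X,M)<r$, then some function $h\colon M\to X$ has
$\dis(h)<r$.

\subsection*{Riemannian manifolds}
Let $M$ be a connected, complete Riemannian manifold of dimension $n\ge1$. A subset is \emph{convex}
if any two of its points are joined by exactly one minimizing geodesic of $M$, and this geodesic
stays in the subset. The \emph{convexity radius} $\rho=\rho(M)$ is the largest element of
$[0,\infty]$ such that all open balls of smaller radius are convex.

The injectivity radius of $M$ is at least $2\rho$; see~\cite{Berger} for closed manifolds
and~\cite[Section~2]{Dibble} for complete ones. That is, geodesics of length less than $2\rho$ are
minimizing, and $\exp_p$ maps the open ball of radius $2\rho$ in $T_pM$ diffeomorphically onto
$B(p;2\rho)$. We denote the inverse by $\log_p$, so that $|\log_p z|=d(p,z)$.

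\subsection*{The Borsuk--Ulam theorem}
We use the theorem in the following form~\cite[Theorem~2.1.1]{Matousek}: a continuous odd map
$S^{n-1}\to\R^n\setminus\{0\}$ is not null-homotopic. The next lemma and its proof are Hopf's~\cite{Hopf},
except that he maximizes a coordinate where we maximize the norm. See~\cite{AKV} for an account in
English.

\begin{lemma}[Hopf]\label{lem:hopf}
Let $L>0$, and let $\varphi\colon\R^n\to\R^n$ be a continuous map whose norm is largest at $0$. Then
there are points $v,w$ on a line through $0$ with $|v-w|=L$, $|w|\le\frac L2$, and
$\varphi(v)=\varphi(w)$.
\end{lemma}

\begin{proof}
Otherwise
\[
H_t(\theta)=\varphi\bigl((L-t)\theta\bigr)-\varphi(-t\theta),\qquad 0\le t\le\tfrac L2,
\]
is a homotopy of maps $S^{n-1}\to\R^n\setminus\{0\}$. The map $H_{L/2}$ is odd. The map $H_0$ takes
values in the closed ball of radius $|\varphi(0)|$ about $-\varphi(0)$ with the boundary point $0$
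removed. This set is convex, so $H_0$ is null-homotopic, contrary to the Borsuk--Ulam theorem.
\end{proof}

\section{A bound in manifolds using an inversion}\label{sec:one}

In this section $M$ is connected and closed. We first make $h$ continuous, one small ball at a time.
The construction is in the spirit of Browder's selection theorem~\cite{Browder} and of Hausmann's
geodesic simplices~\cite{Hausmann}.

\begin{lemma}\label{lem:slide}
If $h\colon M\to M$ satisfies $\dis(h)<r<\frac12\rho$, then there is a continuous map
$F\colon M\to M$ such that
\begin{equation}\label{eq:star}
d(F(q),h(c))<d(q,c)+r\qquad\text{whenever }d(q,c)\le r.
\end{equation}
\end{lemma}

\begin{proof}
Choose $\varepsilon>0$ with $\dis(h)+2\varepsilon<r$. Let $F$ be any function
satisfying~\eqref{eq:star}, and let $m\in M$. Suppose that $d(q,m)\le2\varepsilon$ and $d(q,c)\le r$.
The ball $B(h(c);d(q,c)+r)$ is convex, as $2r<\rho$. It contains $F(q)$ by~\eqref{eq:star}, and it
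contains $h(m)$ because
\[
d(h(m),h(c))\le d(q,c)+2\varepsilon+\dis(h)<d(q,c)+r.
\]
Hence~\eqref{eq:star} remains true if we slide $F(q)$ along the minimizing geodesic to $h(m)$. The
case $c=q$ also shows that $d(F(q),h(m))<2r$.

Take a continuous $\lambda\colon M\to[0,1]$ equal to $0$ on $B(m;\varepsilon)$ and to $1$ outside
$B(m;2\varepsilon)$, and set
\[
F'(q)=\begin{cases}
\exp_{h(m)}\bigl(\lambda(q)\log_{h(m)}F(q)\bigr)&\text{if }d(q,m)\le2\varepsilon,\\
F(q)&\text{if }d(q,m)\ge2\varepsilon.
\end{cases}
\]
The two formulas agree where both apply. Thus $F'$ satisfies~\eqref{eq:star}, is constant on
$B(m;\varepsilon)$, and is continuous at every point at which $F$ is.

Now cover $M$ by finitely many balls $B(m_i;\varepsilon)$. Start from $F=h$, which
satisfies~\eqref{eq:star}, and make this modification at each $m_i$ in turn. The result is continuous
everywhere.
\end{proof}

\begin{proposition}\label{prop:dense}
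If $h\colon M\to M$ satisfies $\dis(h)<r<\frac12\rho$, then $\dha(h(M),M)\le r$.
\end{proposition}

\begin{proof}
Let $F$ be given by Lemma~\ref{lem:slide}. Since $d(F(q),h(q))<r$ for all $q$, it suffices to show
that $F$ is onto. Suppose not. As $F(M)$ is closed and $M$ is connected, there is a point $p$ with
$0<d(p,F(M))<\frac r2$. Let $F(o)$ be a point of $F(M)$ nearest to $p$.

Since $4r<2\rho$, we can turn the ball $B(p;4r)$ inside out. Define
$\Psi\colon M\setminus\{p\}\to T_pM$ by
\[
\Psi(z)=\begin{cases}
\bigl(4r-d(p,z)\bigr)\dfrac{\log_pz}{|\log_pz|}&\text{if }d(p,z)\le4r,\\[2mm]
0&\text{if }d(p,z)\ge4r.
\end{cases}
\]
This map is continuous, it takes each nonzero value at most once, and $|\Psi(z)|$ is a nonincreasing
function of $d(p,z)$. By the choice of $o$, the norm of the continuous map
\[
\varphi=\Psi\circ F\circ\exp_o\colon\ T_oM\longrightarrow T_pM
\]
is largest at $0$. Apply Lemma~\ref{lem:hopf} with $L=3r$, and put $a=\exp_ov$ and $b=\exp_ow$. Then
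$\Psi(F(a))=\Psi(F(b))$. Moreover $d(a,b)=3r$, since $a$ and $b$ are the ends of a geodesic of length
$3r<2\rho$.

The point $c=\exp_o(w/2)$ is within $\frac34r$ of both $o$ and $b$, so~\eqref{eq:star} gives
\[
d(p,F(b))\le d(p,F(o))+d(F(o),h(c))+d(h(c),F(b))<\tfrac12r+\tfrac74r+\tfrac74r=4r.
\]
Hence $\Psi(F(b))\ne0$, and therefore $F(a)=F(b)$. This point is at distance less than $r$ from both
$h(a)$ and $h(b)$, so
\[
3r=d(a,b)\le d(h(a),h(b))+\dis(h)<3r,
\]
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
We may assume that $\dgh(X,M)<\frac14\rho$. For any $r$ with $2\dgh(X,M)<r<\frac12\rho$, there is a
function $h\colon M\to X$ with $\dis(h)<r$. Proposition~\ref{prop:dense} gives
$\dha(X,M)\le\dha(h(M),M)\le r$. Now let $r$ decrease to $2\dgh(X,M)$.
\end{proof}

\section{A bound for two subsets using the triangle inequality}\label{sec:two}

\begin{proof}[Proof of the rest of Theorem~\ref{thm:main}]
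Put $\delta=\dha(Y,M)$. Part~(b) follows from part~(a), because
\[
\dgh(X,Y)\ge\dgh(X,M)-\dgh(Y,M)\ge\dgh(X,M)-\delta.
\]
Clearly (a) implies~\eqref{eq:old-a}. If $\frac16\rho-\frac23\delta\le0$, then~\eqref{eq:old-b} is
trivial. Otherwise
\[
\tfrac14\rho-\delta=\tfrac32\left(\tfrac16\rho-\tfrac23\delta\right)>\tfrac16\rho-\tfrac23\delta,
\]
and~\eqref{eq:old-b} follows from~(b).
\end{proof}

\section{The case of complete manifolds}\label{sec:complete}

\begin{proof}[Proof of Theorem~\ref{thm:complete}]
Compactness was used twice above. First, Lemma~\ref{lem:slide} used a finite cover. Instead, let
$m_1,m_2,\dots$ be a maximal set of points at mutual distances at least $\varepsilon$. The balls
$B(m_i;\varepsilon)$ cover $M$. Closed bounded sets are compact, so any bounded set meets only finitely
many of the balls $B(m_i;2\varepsilon)$. The successive modifications therefore stabilize on each
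bounded set, and their limit is continuous and satisfies~\eqref{eq:star}.

Second, Proposition~\ref{prop:dense} used that $F(M)$ is closed and has a point nearest to $p$. We have
$d(F(a),F(b))>d(a,b)-3r$ for all $a,b\in M$, so $F$ is proper. Thus $F(M)$ is closed, and it has a
point nearest to $p$ because closed balls are compact. The remaining steps are unchanged.
\end{proof}

\section{Conclusion and open questions}\label{sec:conclusion}

Both parts of the main theorem of~\cite{AFMM} follow from the convexity of small balls and one
application of the Borsuk--Ulam theorem in a tangent space. That paper also contains separate
refinements for the circle, for the filling radius, and for manifolds with a curvature
bound~\cite[Theorems~2--4]{AFMM}, which we have not reproved.

\begin{question}
What is the largest constant that can replace $\frac14$ in Theorem~\ref{thm:main}(a)?
\end{question}

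\begin{question}
In Lemma~\ref{lem:slide} one could slide toward circumcenters of values of $h$, which would bring in
Jung's theorem. Can this, together with the inversion, recover~\cite[Theorem~4]{AFMM} over its whole
range?
\end{question}

\end{document}
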